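\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}

\title[Elliptic hit numbers]
{Elliptic hit numbers, very-well-poised series and mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
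We define elliptic hit numbers of Ferrers boards by a weighted count of
permutations and relate them to the elliptic rook numbers of Schlosser and Yoo.
Up to an explicit product, each of these rook and hit numbers is a single
terminating, balanced, very-well-poised elliptic hypergeometric series.
Conversely, the general such series ${}_{2m+6}V_{2m+5}$ is the hit number of a
board with $m$ steps on a Zariski dense set of parameters, and adding a step to
the board is one step of the elliptic Bailey chain. For positive weights, the
rook and hit numbers are mixed volumes of parallel sections of a polyhedron, and
in the rational case they are intersection numbers on toric varieties. It follows
that they are log-submodular functions of the board. These results answer three
questions of Schlosser and Yoo.
\end{abstract}

\maketitle

\section{Introduction}

Let $B\subseteq[n]\times[n]$ be a board with rook numbers $r_k(B)$, and let the
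hit number $h_{n,k}(B)$ count the permutations of $[n]$ whose graph meets $B$ in
exactly $k$ cells. In 1946, Kaplansky and Riordan~\cite{KR} proved that
\begin{equation}\label{eq:KR}
\sum_{k=0}^n h_{n,k}(B)z^k=\sum_{k=0}^n r_{n-k}(B)\,k!\,(z-1)^{n-k}.
\end{equation}
For Ferrers boards, Garsia and Remmel~\cite{GR} found a $q$-analogue of
\eqref{eq:KR}. Their theory later grew in three directions. Dworkin~\cite{D} and
Haglund~\cite{H98} found permutation statistics for the $q$-hit numbers.
Haglund~\cite{H96} connected the theory with basic hypergeometric series.
Ding~\cite{Ding} connected it with algebraic varieties.

Schlosser and Yoo~\cite{SY} extended the rook numbers to the elliptic level, and
asked whether each of these three developments can be extended as well
\cite[Sections~6.3--6.5]{SY}. The second question was the motivation for their
work. They obtained no elliptic hypergeometric summation, and suspected that the
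model itself was the obstacle.

We answer the three questions affirmatively, using the weights of \cite{SY}.
\begin{enumerate}
\item There are elliptic hit numbers $h_k(B)$, given by a statistic on
permutations, which satisfy an elliptic analogue of \eqref{eq:KR}
(Theorem~\ref{thm:hit}).
\item Elliptic rook and hit numbers are multiples of terminating, balanced,
very-well-poised elliptic hypergeometric series (Theorem~\ref{thm:series}).
For every $m\ge2$, the boards with $m$ steps produce the series
${}_{2m+6}V_{2m+5}$ with all its free parameters
(Theorem~\ref{thm:converse}). Two steps give the Frenkel--Turaev summation, and
three steps give the elliptic Bailey transformation.
\item For positive weights, elliptic rook and hit numbers are mixed volumes
(Theorem~\ref{thm:mv}). For positive rational weights, they are intersection
numbers on toric varieties (Corollary~\ref{cor:toric}).
\end{enumerate}
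Together, the last two results make convex geometry available for elliptic
hypergeometric series. In particular, we prove for any two Ferrers boards that
\begin{equation}\label{eq:introineq}
h_k(B\cup B')\,h_k(B\cap B')\le h_k(B)\,h_k(B'),
\end{equation}
and likewise for rook numbers (Theorem~\ref{thm:submod}). These are Tur\'an-type
inequalities for elliptic hypergeometric series of arbitrary order.

Several ingredients come from earlier work. K\"ustner~\cite{Ku} wrote the
elliptic rook numbers as divided differences. He also defined elliptic Eulerian
numbers algebraically, through the basis \eqref{eq:psi} below, and gave a formula
equivalent to Lemma~\ref{lem:dual}. The same basis, and the recursion we use for
it, are familiar from the theory of B-splines~\cite{dB}. In the $q$-case this
recursion is the particle process of Nadeau and Tewari~\cite{NT}. Their work
deforms Postnikov's mixed volumes of hypersimplices~\cite{Po}, which include the
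ordinary hit numbers; see \cite{KK} for a matroid version. The volume of a single
section of a simplex is a B-spline, by Curry and Schoenberg~\cite{CS}.

The series identities that we recover in Subsection~\ref{sub:bailey} are known.
They are due to Frenkel and Turaev~\cite{FT} and to Spiridonov~\cite{Sp}; see also
\cite{Wa}. What is new there is their interpretation in terms of boards. The
summation of \cite{FT} has a lattice path proof by Schlosser~\cite{Sch}.
Rosengren~\cite{Ro} obtained the series ${}_{12}V_{11}$ as a connection
coefficient, and we use his binomial theorem. Elliptic series with integral
parameter differences were studied in \cite{RS}. In the basic case, a recent
preprint~\cite{Se} relates rook equivalence to multisum transformations.

Section~\ref{sec:rook} recalls the elliptic rook numbers.
Sections~\ref{sec:hit}, \ref{sec:series} and~\ref{sec:geom} treat the three
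questions in turn, and Section~\ref{sec:future} lists what remains open.

\section{Elliptic rook numbers}\label{sec:rook}

For $0<|p|<1$ let $\theta(x;p)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x)$, where several
arguments stand for a product. We assume that $q$ has infinite order on the
elliptic curve $E=\C^*/p^{\Z}$, and that $a$ and $b$ are generic. The elliptic
numbers and weights of \cite{SY} are
\begin{align*}
\xi_x=[x]_{a,b;q,p}&=\frac{\theta(q^x,aq^x,bq^2,a/b;p)}
{\theta(q,aq,bq^{x+1},aq^{x-1}/b;p)},\\
W(x)&=\frac{\theta(aq^{1+2x},bq,bq^2,aq^{-1}/b,a/b;p)}
{\theta(aq,bq^{x+1},bq^{x+2},aq^{x-1}/b,aq^x/b;p)}\,q^x,
\end{align*}
and $w(x)=W(x)/W(x-1)$. Letting $p\to0$, $a\to0$, $b\to0$ in this order gives the
\emph{$q$-case}, in which $\xi_x=(1-q^x)/(1-q)$ and $W(x)=q^x$. The addition
formula for theta functions gives \cite[Section~3]{SY}
\begin{equation}\label{eq:diff}
\xi_x-\xi_y=W(y)\,[x-y]_{aq^{2y},bq^y;q,p},
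\qquad\text{in particular}\qquad \xi_{x+1}-\xi_x=W(x).
\end{equation}

It is convenient to have an additive form of \eqref{eq:diff}. Fix $\log q$, write
$a=q^\alpha$ and $b=q^\beta$, and put
\begin{gather*}
\br{x}=q^{-x/2}\theta(q^x;p),\qquad
\br{x_1,\dots,x_s}_j=\prod_{t=1}^s\prod_{i=0}^{j-1}\br{x_t+i},\\
(x|y)=\br{x-y}\br{\alpha+x+y},\qquad
g_x=\br{\beta+x+1}\br{\alpha-\beta+x-1}.
\end{gather*}
Then $\br{-x}=-\br{x}$, and \eqref{eq:diff} reads
\begin{equation}\label{eq:gauge}
\xi_x-\xi_y=C\,\frac{(x|y)}{g_xg_y},\qquad C=\frac{g_0g_1}{(1|0)}.
\end{equation}

Throughout, $n\ge1$, and a \emph{Ferrers board} is a set
\[
B=B(b_1,\dots,b_n)=\{(i,j):1\le i\le n,\ 1\le j\le b_i\},
\qquad 0\le b_1\le\dots\le b_n\le n.
\]
The cell $(i,j)$ lies in column $i$ and row $j$. We call the numbers
$c_i=i-1-b_i$ the \emph{contents} of $B$, and we put
\[
P_B(X)=\prod_{i=1}^n(X-\xi_{c_i}).
\]
Since $c_1\le0$, $c_n\ge-1$ and $c_{i+1}\le c_i+1$, we have the following.

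\begin{lemma}\label{lem:gap}
Every integer between $-\frac12$ and a content of $B$ is a content of $B$.
\end{lemma}

In a nonattacking placement on $B$, each rook cancels the cells below it and the
cells to its right. An empty uncancelled cell $(i,j)$ of $B$ with $r$ rooks to its
north-west has weight $w(i-j-r)$, and the weight of a placement is the product of
these cell weights. The \emph{elliptic rook number} $r_k(B)=r_k(a,b;q,p;B)$ is
the total weight of the placements of $k$ rooks. By \eqref{eq:diff}, the product
formula of Schlosser and Yoo takes the following form.

\begin{proposition}[{\cite[Section~3]{SY}}]\label{prop:SY}
For every Ferrers board $B$,
\[
P_B(X)=\sum_{k=0}^n\rho_k(B)\prod_{j=0}^{k-1}(X-\xi_j),
\qquad\text{where}\qquad
\rho_k(B)=r_{n-k}(B)\,\frac{\prod_{i=1}^nW(c_i)}{\prod_{j=0}^{k-1}W(j)}.
\]
\end{proposition}

\section{Elliptic hit numbers}\label{sec:hit}

For a permutation $\tau\in S_i$ with $i\le n$, let $\hit(\tau)$ be the number of
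rooks $(j,\tau(j))$ which lie on $B$. For $\sigma\in S_n$, let $\sigma_i\in S_i$
be obtained by erasing the letters larger than $i$ from the cycles of $\sigma$.
Then $\sigma_i$ arises from $\sigma_{i-1}$ by choosing the column $j\in[i]$ of
the rook in row $i$. If $j=i$, we add the rook $(i,i)$. If $j<i$, we replace the
rook $(j,l)$ of $\sigma_{i-1}$ by the two rooks $(j,i)$ and $(i,l)$.

Call the choice $j$ \emph{neutral} if it leaves the number of hits unchanged, and
\emph{raising} if it increases this number by one.

\begin{lemma}\label{lem:insert}
Put $\tilde c_i=i-1-b_i$ if $b_i<i$, and
$\tilde c_i=-\#\{j\le i:b_j\ge i\}$ otherwise. Then
$(\tilde c_1,\dots,\tilde c_n)$ is a rearrangement of $(c_1,\dots,c_n)$. At the
$i$-th stage every choice is neutral or raising, and exactly
$\tilde c_i+\hit(\sigma_{i-1})+1$ choices are neutral.
\end{lemma}

\begin{proof}
Let $k=\hit(\sigma_{i-1})$, and let $B_i=B\cap([i]\times[i])$, viewed as a board
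with $i$ columns. We count the neutral choices and show that the contents of
$B_i$ are those of $B_{i-1}$ together with $\tilde c_i$.

Suppose that $b_i<i$. Then row $i$ of $B_i$ is empty, so the claim about contents
is clear and $j=i$ is neutral. If $(j,l)\in B$ then $(i,l)\in B$, so $j$ is
neutral. If $(j,l)\notin B$, then $j$ is raising for $l\le b_i$ and neutral
otherwise. All $k$ hits lie in the lowest $b_i$ rows. Hence there are $b_i-k$
raising choices and $i-b_i+k$ neutral ones.

Suppose that $b_i\ge i$, and let $t=\#\{j<i:b_j\ge i\}$. The last $t$ columns of
$B_{i-1}$ have contents $-t,\dots,-1$. The last $t+1$ columns of $B_i$ have
contents $-t-1,\dots,-1$, and the other columns agree. So the new content is
$-t-1=\tilde c_i$. The rook in column $i$ is now always a hit, and $(j,i)\in B$
implies $(j,l)\in B$. Hence $j$ is neutral if $j<i$, $(j,l)\in B$ and
$(j,i)\notin B$, and it is raising otherwise. This gives $k-t$ neutral choices.
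\end{proof}

At the $i$-th stage, list first the neutral and then the raising choices, each
group in increasing order. Let $s_i\in\{0,\dots,i-1\}$ be the number of entries
of this list which precede the choice made by $\sigma$, and let
$k_i=\hit(\sigma_i)$, with $k_0=0$.

\begin{definition}
The elliptic hit numbers of $B$ are
\[
h_k(B)=h_k(a,b;q,p;B)=\sum_{\substack{\sigma\in S_n\\ \hit(\sigma)=k}}\wt(\sigma),
\qquad
\wt(\sigma)=\prod_{i=1}^n
\frac{W(s_i-k_{i-1}-1)}{\sum_{s=0}^{i-1}W(s-k_{i-1}-1)}.
\]
\end{definition}

The normalization is such that $\sum_kh_k(B)=1$.

\begin{example}
For $B=B(0,1,2)$ all $\tilde c_i$ vanish. Writing $W_j=W(j)$, we find
\[
h_0(B)=\frac{W_{-1}^2}{(W_{-1}+W_0)(W_{-1}+W_0+W_1)},\qquad
h_2(B)=\frac{W_0^2}{(W_{-1}+W_0)(W_{-2}+W_{-1}+W_0)}.
\]
Each comes from one permutation. The other four permutations have one hit.
\end{example}

For $0\le k\le i$, and for integers $L\le0\le R$, define
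\begin{equation}\label{eq:psi}
\psi_{i,k}(X)=\prod_{j=-k}^{i-1-k}(X-\xi_j),\qquad
\Lambda_{L,R}(P)=\sum_{j=0}^{R}
\frac{P(\xi_j)}{\prod_{L\le l\le R,\ l\ne j}(\xi_j-\xi_l)}.
\end{equation}
Note that the sum starts at $j=0$. If it started at $j=L$, it would be the
divided difference of $P$ at $\xi_L,\dots,\xi_R$.

\begin{lemma}[cf.~\cite{Ku}]\label{lem:dual}
For $0\le k,k'\le n$ we have
\[
(\xi_{n-k}-\xi_{-k-1})\,\Lambda_{-k-1,\,n-k}(\psi_{n,k'})=\delta_{k,k'}.
\]
In particular, $\psi_{n,0},\dots,\psi_{n,n}$ is a basis of the polynomials of
degree at most $n$.
\end{lemma}

\begin{proof}
If $k'<k$, every term vanishes. If $k'=k$, only the term $j=n-k$ survives. If
$k'>k$, then $\psi_{n,k'}$ vanishes at $\xi_{-k-1},\dots,\xi_{-1}$. The sum is
then a divided difference of order $n+1$ of a polynomial of degree $n$, so it is
zero.
\end{proof}

Let $\nabla_i$ be the linear operator on polynomials in $z$ given by
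\[
\nabla_i\,z^l=\frac{z^{l+1}-z^l}{\xi_{i-1-l}-\xi_{-1-l}}.
\]

\begin{theorem}\label{thm:hit}
For every Ferrers board $B$ we have the product formula
\begin{equation}\label{eq:hitprod}
P_B(X)=\sum_{k=0}^nh_k(B)\,\psi_{n,k}(X)
\end{equation}
and the following relation between hit numbers and rook numbers:
\begin{equation}\label{eq:ellKR}
\sum_{k=0}^nh_k(B)\,z^k=\sum_{k=0}^n\rho_k(B)\,
\nabla_n\nabla_{n-1}\cdots\nabla_{k+1}\,1.
\end{equation}
Moreover,
\begin{equation}\label{eq:explicit}
h_k(B)=(\xi_{n-k}-\xi_{-k-1})\,\Lambda_{-k-1,\,n-k}(P_B),\qquad
\rho_k(B)=\Lambda_{0,k}(P_B).
\end{equation}
\end{theorem}

\begin{proof}
For $\tau\in S_i$ define $\wt(\tau)$ as above, with $i$ factors. We show by
induction on $i$ that
\begin{equation}\label{eq:ind}
\prod_{t=1}^i(X-\xi_{\tilde c_t})=\sum_{\tau\in S_i}\wt(\tau)\,\psi_{i,\hit(\tau)}(X).
\end{equation}
The case $i=0$ is trivial. Fix a permutation in $S_{i-1}$ with $k$ hits, and put
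$L=-k-1$, $R=L+i$ and $c=\tilde c_i$. By \eqref{eq:diff}, the choice with $s_i=s$
multiplies the weight by $(\xi_{L+s+1}-\xi_{L+s})/(\xi_R-\xi_L)$. By
Lemma~\ref{lem:insert}, this choice is neutral precisely when $s<c-L$. Thus the
neutral choices contribute $(\xi_c-\xi_L)/(\xi_R-\xi_L)$ in total, and the raising
choices contribute $(\xi_R-\xi_c)/(\xi_R-\xi_L)$. Now
\begin{equation}\label{eq:linear}
X-\xi_c=\frac{\xi_c-\xi_L}{\xi_R-\xi_L}(X-\xi_R)
+\frac{\xi_R-\xi_c}{\xi_R-\xi_L}(X-\xi_L),
\end{equation}
while $(X-\xi_R)\psi_{i-1,k}=\psi_{i,k}$ and
$(X-\xi_L)\psi_{i-1,k}=\psi_{i,k+1}$. This proves \eqref{eq:ind}, and the case
$i=n$ is \eqref{eq:hitprod}.

The last two relations also give
$\psi_{i-1,k}=(\psi_{i,k+1}-\psi_{i,k})/(\xi_R-\xi_L)$. Hence the coefficient of
$\psi_{n,l}$ in $\psi_{k,0}$ equals the coefficient of $z^l$ in
$\nabla_n\cdots\nabla_{k+1}1$. Proposition~\ref{prop:SY} says that
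$P_B=\sum_k\rho_k(B)\psi_{k,0}$, so \eqref{eq:ellKR} follows. The two formulas in
\eqref{eq:explicit} follow from Lemma~\ref{lem:dual} and from Newton's
interpolation formula, respectively.
\end{proof}

\begin{remark}
If all $W(j)$ equal $1$, then $\nabla_i$ is multiplication by $(z-1)/i$, and
\eqref{eq:ellKR} is \eqref{eq:KR} divided by $n!$. In the $q$-case,
$\wt(\sigma)=q^{s_1+\dots+s_n}/[n]_q!$. The Garsia--Remmel hit numbers are
characterized by
$\prod_i[x-c_i]_q=\sum_kh_{n,k}(q;B)\genfrac[]{0pt}{}{x+k}{n}_q$. Thus
\eqref{eq:hitprod} gives
\[
h_{n,k}(q;B)=q^{|B|-nk}\sum_{\hit(\sigma)=k}q^{s_1+\dots+s_n}.
\]
For the staircase $B(0,1,\dots,n-1)$ we have $P_B=X^n$. So, up to normalization,
Theorem~\ref{thm:hit} also gives a permutation statistic for the elliptic
Eulerian numbers of \cite{Ku}.
\end{remark}

\begin{remark}
The corresponding question in \cite[Section~6.3]{SY} about fit numbers is easier.
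Let $B\subseteq[n]\times[n]$ have arbitrary column heights $b_i$. Place one rook
in each column of $[n]\times[n]$, and give a rook in row $j$ its file weight
$\prod_{t=j+1}^nw(1-t)=W(-j)/W(-n)$. Let $f_{n,k}(B)$ be the total weight of the
placements with $k$ rooks on $B$. Column $i$ contributes the factor
$(-\xi_{-n}-(z-1)\xi_{-b_i})/W(-n)$ to $\sum_kf_{n,k}(B)z^k$. The elliptic file
numbers satisfy $\sum_kf_{n-k}(B)X^k=\prod_i(X-\xi_{-b_i})/W(-b_i)$ by
\cite[Section~5]{SY}. Therefore
\[
\sum_{k=0}^nf_{n,k}(B)z^k=\prod_{i=1}^n\frac{W(-b_i)}{W(-n)}\cdot
\sum_{k=0}^nf_{n-k}(B)\,(-\xi_{-n})^k(z-1)^{n-k}.
\]
\end{remark}

\section{Elliptic hypergeometric series}\label{sec:series}

A terminating very-well-poised series is a sum
\begin{equation}\label{eq:V}
V(A;u_1,\dots,u_{2m+1})=\sum_{j=0}^N\frac{\br{A+2j}}{\br{A}}\,
\frac{\br{A,u_1,\dots,u_{2m+1}}_j}{\br{1,1+A-u_1,\dots,1+A-u_{2m+1}}_j},
\end{equation}
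where $u_1=-N$. It is \emph{balanced} if $u_1+\dots+u_{2m+1}=mA+m-1$. In that
case it equals ${}_{2m+6}V_{2m+5}(q^A;q^{u_1},\dots,q^{u_{2m+1}};q,p)$ in the
notation of \cite[Chapter~11]{GaR}.

\subsection{From boards to series}

A \emph{step} of $B$ is a maximal run of columns of equal height. Suppose that
$B$ has $m$ steps. The contents of the $i$-th step are consecutive integers
$x_i,x_i+1,\dots,y_i-1$. Choose $i_0$ such that $y=y_{i_0}$ is the largest of the
$y_i$. By Lemma~\ref{lem:gap}, $P_B(\xi_j)=0$ for $0\le j<y$, so
$\Lambda_{L,R}(P_B)=0$ if $y>R$.

In view of \eqref{eq:explicit}, we treat hit and rook numbers together by setting
\begin{equation}\label{eq:cases}
(L,R,\nu)=\begin{cases}(-k-1,\ n-k,\ 0)&\text{in the \emph{hit case}},\\
(0,\ k,\ n-k+1)&\text{in the \emph{rook case}}.\end{cases}
\end{equation}
In both cases $R-L+\nu=n+1$.

\begin{theorem}\label{thm:series}
Let $y\le R$ and $A=\alpha+2y$. Then
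\[
\Lambda_{L,R}(P_B)=
\frac{P_B(\xi_y)}{\prod_{L\le l\le R,\ l\ne y}(\xi_y-\xi_l)}\;V(A;\mathbf u),
\]
where the list $\mathbf u$ consists of
\[
y-R,\qquad \alpha+y+L,\qquad y+1-x_i\quad(1\le i\le m),\qquad
\alpha+y+y_i\quad(i\ne i_0),
\]
and of $\nu$ copies of the pair $\beta+y+1,\ \alpha-\beta+y-1$. This series is
balanced. Thus $h_k(B)$ is a multiple of a ${}_{2m+6}V_{2m+5}$, and $r_{n-k}(B)$
is a multiple of a ${}_{2(m+\nu)+6}V_{2(m+\nu)+5}$.
\end{theorem}

\begin{proof}
We have
\begin{align}
\prod_{i=1}^n(j|c_i)&=\prod_{i=1}^m\br{j+1-y_i,\ \alpha+j+x_i}_{y_i-x_i},\notag\\
\prod_{L\le l\le R,\ l\ne j}(j|l)&=(-1)^{R-j}\br{1}_{j-L}\br{1}_{R-j}
\frac{\br{\alpha+j+L}_{R-L+1}}{\br{\alpha+2j}}.\label{eq:nodes}
\end{align}
By \eqref{eq:gauge}, the $j$-th term $T_j$ of $\Lambda_{L,R}(P_B)$ is the quotient
of these two products, multiplied by $g_j^{-\nu}$ and by a factor independent of
$j$. Hence, for $y\le j<R$,
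\[
\frac{T_{j+1}}{T_j}=\frac{\br{\alpha+2j+2}}{\br{\alpha+2j}}\,
\frac{\br{j-R}\br{\alpha+j+L}}{\br{\alpha+j+R+1}\br{j+1-L}}
\Bigl(\frac{g_j}{g_{j+1}}\Bigr)^{\nu}
\prod_{i=1}^m\frac{\br{j+1-x_i}\br{\alpha+j+y_i}}{\br{\alpha+j+x_i}\br{j+1-y_i}}.
\]
This is the term ratio of $V(A;\mathbf u)$ at the index $j-y$. The factor
$\br{A}_{j-y}/\br{1}_{j-y}$ comes from $i=i_0$. Since $\sum_i(y_i-x_i)=n$, the
entries of $\mathbf u$ add up to
\[
A-(R-L)+m(A+1)+n-A+\nu A=(m+\nu)A+(m+\nu)-1,
\]
which is the balancing condition.
\end{proof}

Taking the staircase board, we see that the elliptic Stirling numbers of the
second kind are multiples of elliptic hypergeometric series. This was left in
doubt in \cite[Section~6.4]{SY}.

\subsection{From series to boards}

Fix $m\ge2$, $N\ge0$ and a generic $A$. The general balanced series
\eqref{eq:V} has $2m-1$ further parameters. We write it as
\begin{equation}\label{eq:VN}
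V_N=V(A;\,-N,\ D+N,\ f_1,\dots,f_m,\ A-e_2,\dots,A-e_m),
\end{equation}
where we put $e_1=0$, and where the balancing condition forces
\[
D=A-1-\sum_{i=1}^m(f_i-e_i-1).
\]
Call $(e_2,\dots,e_m,f_1,\dots,f_m)$ \emph{admissible} if its entries are
nonnegative integers with
\[
N+1+\max_ie_i<f_1<f_2<\dots<f_m.
\]

We use the usual test for ellipticity. Consider a quotient of products of factors
$\br{\ell}$, where the $\ell$ are affine forms in some variables $x$, with integer
coefficients and arbitrary constant terms. If the sum of the $\ell^2$ is the same
for numerator and denominator, then the quotient depends only on the classes of
the $q^x$ in $E$. This follows from $\theta(pt;p)=-t^{-1}\theta(t;p)$. For the
$j$-th term of \eqref{eq:V}, with $u_0=A$, the difference of the two sums is
\[
j(A+j)\Bigl(4+\sum_{i=0}^{2m+1}(2u_i-1-A)\Bigr),
\]
which vanishes for a balanced series. So $V_N$ is a meromorphic function of the
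point $(q^{e_2},\dots,q^{e_m},q^{f_1},\dots,q^{f_m})\in E^{2m-1}$.

\begin{theorem}\label{thm:converse}
For admissible parameters, let $B$ be the board whose $i$-th step has
\[
\text{width}\quad n_i=f_i-e_i-1\qquad\text{and height}\quad
n_1+\dots+n_{i-1}+f_i-f_1.
\]
Put $n=\sum_in_i$, $y=f_1-1$, $k=n-y-N$ and $\alpha=A-2y$. Then $B$ is a Ferrers
board in $[n]\times[n]$, and, with $(L,R)=(-k-1,n-k)$,
\begin{equation}\label{eq:converse}
V_N=\frac{\prod_{L\le l\le R,\ l\ne y}(\xi_y-\xi_l)}{(\xi_R-\xi_L)\,P_B(\xi_y)}
\sum_{\substack{\sigma\in S_n\\ \hit(\sigma)=k}}\wt(\sigma).
\end{equation}
The admissible points are Zariski dense in $E^{2m-1}$, so \eqref{eq:converse}
determines the general series $V_N$.
\end{theorem}

\begin{proof}
All widths exceed $N$, so $0\le k\le n$. The heights increase strictly from $0$.
We find $x_i=f_1-f_i$ and $y_i=y-e_i$. Since $y_m\ge0$, the board lies in
$[n]\times[n]$. In Theorem~\ref{thm:series} we may take $i_0=1$, and the list
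$\mathbf u$ is then the one in \eqref{eq:VN}, with $D=A-n-1$. Together with
\eqref{eq:explicit} this gives \eqref{eq:converse}.

Choose the entries of an admissible tuple in the order
$e_2,\dots,e_m,f_1,\dots,f_m$. Whatever the earlier entries are, the next one can
take infinitely many values, and these give infinitely many points of $E$. A
closed subset of $E$ with infinitely many points is all of $E$. Applying this to
one coordinate at a time, starting with the last, shows that the admissible points
are Zariski dense.
\end{proof}

\subsection{Adding a step to the board}\label{sub:bailey}

By \eqref{eq:gauge}, identity \eqref{eq:linear} is equivalent to
\begin{equation}\label{eq:three}
(R|L)(z|c)=(R|c)(z|L)+(c|L)(z|R),
\end{equation}
which holds for all complex arguments. Its iteration along a whole step has a
closed form. This is the binomial theorem of Rosengren~\cite{Ro}, and we include
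the proof in our notation.

\begin{lemma}\label{lem:binom}
For integers $L<R$ and $r\ge0$,
\[
\prod_{i=0}^{r-1}(z|x+i)=\sum_{l+l'=r}K(l,l')
\prod_{i=0}^{l-1}(z|L-i)\prod_{i=0}^{l'-1}(z|R+i),
\]
where
\[
K(l,l')=\frac{\br{1}_r\,\br{\alpha+L+R+l'-l}}
{\br{R-L}_r\,\br{\alpha+L+R-l}_{r+1}}\,
\frac{\br{R-x-l+1,\,\alpha+R+x+l'}_l}{\br{1}_l}\,
\frac{\br{x-L+l,\,\alpha+L+x}_{l'}}{\br{1}_{l'}}.
\]
\end{lemma}

\begin{proof}
By continuity we may take $x$ generic. We use induction on $r$, the case $r=0$
being trivial. Put $c=x+r-1$. By \eqref{eq:three}, we must show that
\[
K(l,l')=K(l-1,l')\frac{(R+l'|c)}{(R+l'|L-l+1)}
+K(l,l'-1)\frac{(c|L-l)}{(R+l'-1|L-l)},
\]
where terms with a negative argument of $K$ are omitted. Divide by $K(l,l')$, and
put $v=c-L$ and $s=\alpha+R+c$. The claim becomes
\begin{multline*}
\br{l+l'}\br{v}\br{s}\br{s-v+l'-l}\\
=\br{l}\br{v-l'}\br{s+l'}\br{s-v-l}+\br{l'}\br{v+l}\br{s-l}\br{s-v+l'}.
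\end{multline*}
This is \eqref{eq:three} with $(\alpha,z,c,L,R)$ replaced by
$(l'-l-v,\,s,\,0,\,-l',\,l)$.
\end{proof}

Let $V'_j$ and $D'$ be defined like $V_j$ and $D$, with $e_m$ and $f_m$ omitted.
For $m=2$ put $V'_j=\delta_{j,0}$. Comparing the hit numbers of $B$ with those of
$B$ without its last step gives the recursion of the elliptic Bailey chain
\cite{Sp,Wa}.

\begin{corollary}\label{cor:bailey}
Let $f=f_m$ and $d=A-e_m$. For generic complex parameters,
\begin{multline}\label{eq:bailey}
V_N=\frac{\br{1+A,\,1+A-f-d,\,1+D'-f,\,1+D'-d}_N}
{\br{1+A-f,\,1+A-d,\,1+D',\,1+D'-f-d}_N}\\
\times\sum_{j=0}^N\frac{\br{D'+2j}}{\br{D'}}\,
\frac{\br{D',\,D'-A,\,f,\,d,\,D+N,\,-N}_j\;V'_j}
{\br{1,1+A,1+D'-f,1+D'-d,1+D'-D-N,1+D'+N}_j}.
\end{multline}
\end{corollary}

\begin{proof}
Note that $D=D'+1+A-f-d$. Hence the coefficient of $V_j'$ in the sum is the term
of a balanced series, and the prefactor also passes the test for ellipticity. By
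Theorem~\ref{thm:converse}, it suffices to treat admissible parameters. No
denominator vanishes there.

Let $B$ be the corresponding board. By \eqref{eq:gauge}, we can write
\eqref{eq:hitprod} as
\begin{equation}\label{eq:eta}
\prod_{i=1}^n(z|c_i)=\sum_{j=0}^{n-y}\eta_j\prod_{t=y+j-n}^{y+j-1}(z|t),
\end{equation}
where $\eta_j$ is a multiple of $h_{n-y-j}(B)$. For $(L,R)=(y+N-n-1,\,y+N)$,
formula \eqref{eq:converse} becomes
$\eta_N=(R|L)\,V_N\prod_i(y|c_i)\big/\prod_{l\ne y}(y|l)$. Hence, by
\eqref{eq:nodes},
\begin{equation}\label{eq:etaV}
\frac{\eta_N}{\eta_0}=\frac{\br{D+2N}}{\br{D}}\,
\frac{\br{D,\,D-A}_N}{\br{1,\,1+A}_N}\,V_N.
\end{equation}

Let $B'$ consist of the first $m-1$ steps of $B$. It has $n'=n-n_m$ columns and
the same value of $y$. Its coefficients $\eta'_j$ satisfy the primed version of
\eqref{eq:etaV} for $j\le N$. For $m=2$ this holds because $B'$ is empty, so that
only $\eta'_0$ occurs in \eqref{eq:eta}.

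Multiply the $j$-th term of \eqref{eq:eta} for $B'$ by the factors of the last
step, and apply Lemma~\ref{lem:binom} with
\[
R=y+j,\qquad L=R-n'-1,\qquad x=y+1-f,\qquad r=n_m=D'-D.
\]
This gives $\eta_N=\sum_{j=0}^N\eta'_jK_{j,N}$, where $K_{j,N}=K(r-N+j,N-j)$.
Substituting into the formula for $K$, we get
\[
\frac{K_{j,N}}{K_{0,0}}=\frac{\br{D+2N}}{\br{D}}\,
\frac{\br{D}_{N+j}\br{D-D'}_{N-j}}{\br{1+D'}_{N+j}\br{1}_{N-j}}\,
\frac{\br{f,d}_j\,\br{1+D'-f,1+D'-d}_N}
{\br{1+D'-f,1+D'-d}_j\,\br{1+A-f,1+A-d}_N}.
\]
Now divide by $\eta_0=\eta'_0K_{0,0}$ and insert \eqref{eq:etaV} for $B$ and $B'$.
Using $\br{u}_{N+j}=\br{u}_N\br{u+N}_j$ and
$\br{u}_{N-j}=(-1)^j\br{u}_N/\br{1-N-u}_j$, we obtain \eqref{eq:bailey}.
\end{proof}

For $m=2$ the board is a rectangle, and the sum in \eqref{eq:bailey} equals $1$.
Since $D'=A-f_1$, we obtain
\[
V(A;-N,D+N,f_1,f,d)=
\frac{\br{1+A,\,1+A-f-d,\,1+A-f_1-f,\,1+A-f_1-d}_N}
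{\br{1+A-f,\,1+A-d,\,1+A-f_1,\,1+A-f_1-f-d}_N}.
\]
This is the Frenkel--Turaev ${}_{10}V_9$ summation. For $m=3$, inserting this
evaluation for $V'_j$ turns \eqref{eq:bailey} into their ${}_{12}V_{11}$
transformation \cite[Equation~(11.5.1)]{GaR}.

\section{Mixed volumes and toric varieties}\label{sec:geom}

In this section we assume that
\begin{equation}\label{eq:pos}
W(j)>0\qquad\text{for }-n-1\le j\le n-1,
\end{equation}
so that $\xi_{-n-1}<\dots<\xi_n$ are real. This holds in the $q$-case for all
$q>0$. Since $\theta(x;p)>0$ for $0<p<x<1$, it also holds whenever $0<p<a<b<1$
and $q>0$ is close enough to $1$.

\subsection{Parallel sections of a polyhedron}

With $(L,R,\nu)$ as in \eqref{eq:cases}, consider the $(n+1)$-dimensional
polyhedron
\[
\Sigma=\Bigl\{(\lambda_L,\dots,\lambda_R,\mu_1,\dots,\mu_\nu):\
\lambda_j\ge0,\ \mu_i\ge0,\ \sum_j\lambda_j=1\Bigr\}
\]
with the height function $\ell=\sum_j\xi_j\lambda_j-\sum_i\mu_i$. In the hit case
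$\Sigma$ is a simplex. In both cases the sections $S(t)=\Sigma\cap\{\ell=t\}$ are
bounded. We project them along a fixed transversal direction into one
$n$-dimensional vector space. We normalize the volume there so that
$d\!\vol\,d\ell$ is the Lebesgue measure in the coordinates other than
$\lambda_L$. Let $\MV$ denote the mixed volume, with
$\MV(S,\dots,S)=n!\vol(S)$, and set it equal to zero if an argument is empty.

\begin{theorem}\label{thm:mv}
For every Ferrers board $B$,
\[
\MV\bigl(S(\xi_{c_1}),\dots,S(\xi_{c_n})\bigr)=
\begin{cases}h_k(B)/(\xi_{n-k}-\xi_{-k-1})&\text{in the hit case},\\[2pt]
\rho_k(B)&\text{in the rook case}.\end{cases}
\]
In particular, $h_k(B)$ and $r_{n-k}(B)$ are nonnegative. Moreover, $h_k(B)>0$ if
and only if $-k\le c_i<n-k$ for all $i$, and $r_{n-k}(B)>0$ if and only if $c_i<k$
for all $i$.
\end{theorem}

The proof rests on the next lemma. Let $I=[\xi_{-1},\xi_0]$, with midpoint $t^*$.
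Call a list of real numbers \emph{gapless} if it contains every $\xi_j$, with
$-n-1\le j\le n$, which lies strictly between $t^*$ and an entry of the list. Put
\[
\Phi(t_1,\dots,t_n)=\Lambda_{L,R}\bigl((X-t_1)\cdots(X-t_n)\bigr).
\]

\begin{lemma}\label{lem:mv}
If $(t_1,\dots,t_n)$ is gapless and all $S(t_i)$ are nonempty, then
\[
\MV(S(t_1),\dots,S(t_n))=\Phi(t_1,\dots,t_n).
\]
\end{lemma}

\begin{proof}
We first compute the volume of one section, as in \cite{CS}. Let $F$ be a smooth
function which vanishes near $-\infty$. Integrating out the $\mu_i$ and using the
Hermite--Genocchi formula, we see that $\int_\Sigma F^{(n+1)}(\ell)$ is the divided
difference of $F$ at $\xi_L,\dots,\xi_R$. Since
$F(x)=\frac1{n!}\int F^{(n+1)}(t)(x-t)_+^n\,dt$, it follows that
\[
n!\vol S(t)=\sum_{j=L}^R\frac{(\xi_j-t)_+^n}{\prod_{l\ne j}(\xi_j-\xi_l)}.
\]
For $t\in I$ this equals $\Phi(t,\dots,t)$.

Next fix $t_2,\dots,t_n$, and consider $M(t)=\MV(S(t),S(t_2),\dots,S(t_n))$ on the
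interval $\ell(\Sigma)$. For a linear form $u$, let $\varphi_u(t)$ be the maximum
of $u$ on $S(t)$, and let $S(t)^u$ be the face on which it is attained. By
\cite[Section~5.1]{Sn},
\begin{equation}\label{eq:facet}
M(t)=\sum_u\varphi_u(t)\,\MV_{n-1}\bigl(S(t_2)^u,\dots,S(t_n)^u\bigr).
\end{equation}
Here $u$ runs through a finite set which does not depend on $t$, and $\MV_{n-1}$
is a suitably normalized mixed volume in the kernel of $u$.

The graph of $\varphi_u$ is the upper boundary of the plane polyhedron
$(\ell,u)(\Sigma)$, so $\varphi_u$ is piecewise affine. Suppose that it has a break
at $t_0$. Then $(t_0,\varphi_u(t_0))$ is a vertex of this plane polyhedron, and so
its preimage $S(t_0)^u$ is a face of $\Sigma$. The height $\ell$ is constant on this
face, but it is not constant on any edge of $\Sigma$. Hence $S(t_0)^u$ is a vertex
of $\Sigma$, and $t_0$ is one of $\xi_L,\dots,\xi_R$. If in addition $t_0$ is one
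of $t_2,\dots,t_n$, then the coefficient of $\varphi_u$ in \eqref{eq:facet}
vanishes, because one of its arguments is a point. We have shown:
\begin{equation}\label{eq:breaks}
\text{$M$ can have breaks only at those $\xi_j$ which are not among
$t_2,\dots,t_n$.}
\end{equation}

We now use induction on the number of $t_i$ outside $I$. On $I^n$, both sides of
the asserted identity are symmetric and, by \eqref{eq:breaks}, affine in each
variable. They agree on the diagonal, so they agree on $I^n$.

If some entry lies outside $I$, we may assume that $t_1\notin I$ and that $t_1$ is
the largest or the smallest entry. Then $(t,t_2,\dots,t_n)$ is gapless for every
$t\in I$. By induction, $M(t)=\Phi(t,t_2,\dots,t_n)$ on $I$. Every $\xi_j$ strictly
between $t^*$ and $t_1$ is among $t_2,\dots,t_n$. So, by \eqref{eq:breaks}, $M$ is
affine on the convex hull of $I\cup\{t_1\}$, and the identity extends to $t=t_1$.
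\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mv}]
By Lemma~\ref{lem:gap}, the list $(\xi_{c_1},\dots,\xi_{c_n})$ is gapless. If all
the sections are nonempty, apply Lemma~\ref{lem:mv} and \eqref{eq:explicit}.

Otherwise some $c_i>R$, or we are in the hit case and some $c_i<L$. In the first
situation every term of $\Lambda_{L,R}(P_B)$ vanishes. In the second, $P_B$
vanishes at $\xi_L,\dots,\xi_{-1}$, so $\Lambda_{L,R}(P_B)$ is a divided
difference of order $n+1$ and is again zero.

Finally, under the stated conditions on the $c_i$ all the sections have dimension
$n$, so the mixed volume is positive. If these conditions fail, one section is
empty or a point, so the mixed volume is zero.
\end{proof}

Under \eqref{eq:pos}, the series $V_N$ in Theorem~\ref{thm:converse} is therefore
an explicit multiple of a mixed volume. Its terms alternate in sign, and its sum
satisfies $(-1)^NV_N\ge0$.

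\begin{corollary}\label{cor:toric}
Suppose that the weights in \eqref{eq:pos} are rational, and fix $k$. There are a
projective toric variety $Y$ of dimension $n$, nef $\mathbb Q$-divisors
$\mathcal D_{-n},\dots,\mathcal D_{n-1}$ on $Y$, and a constant $\kappa>0$ such that
\[
h_k(B)=\kappa\;\mathcal D_{c_1}\cdot\mathcal D_{c_2}\cdots\mathcal D_{c_n}
\]
for all Ferrers boards $B\subseteq[n]\times[n]$. The same holds, with another
variety, for the normalized rook numbers $\rho_k(B)$.
\end{corollary}

\begin{proof}
The $\xi_j$ are rational, so we may take the sections $S(\xi_j)$, $-n\le j<n$, to
be rational polytopes. Let $Y$ be the toric variety of the normal fan of the
Minkowski sum of the nonempty ones. Each of them defines a nef
$\mathbb Q$-divisor $\mathcal D_j$ on $Y$, and we put $\mathcal D_j=0$ for the empty
ones. Intersection numbers of such divisors are mixed volumes with respect to the
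lattice \cite[Section~5.4]{Fu}. The lattice volume is a constant multiple of our
volume.
\end{proof}

\begin{remark}
Rational weights do occur for $p\ne0$. As a function of $q^x\in E$, the number
$\xi_x$ has zeros at $1$ and $1/a$, poles at $1/(bq)$ and $bq/a$, and the value $1$
at $q$. So all $\xi_j$ are rational if $E$ is defined over $\mathbb Q$ and $q,a,b$
represent rational points. For instance, the curve $y^2=x^3-25x$ has positive rank,
and its real points form a group $\R^*/p^{\Z}$ with $0<p<1$. Its rational points are
dense in $\R_{>0}/p^{\Z}$, so \eqref{eq:pos} can be satisfied as well.
\end{remark}

\subsection{Inequalities}

We return to arbitrary weights satisfying \eqref{eq:pos}.

\begin{theorem}\label{thm:submod}
For all Ferrers boards $B,B'\subseteq[n]\times[n]$ and all $0\le k\le n$,
\[
h_k(B\cup B')\,h_k(B\cap B')\le h_k(B)\,h_k(B'),\qquad
r_k(B\cup B')\,r_k(B\cap B')\le r_k(B)\,r_k(B').
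\]
\end{theorem}

\begin{proof}
In each column, the pair of contents of $B\cup B'$ and $B\cap B'$ is the pair of
contents of $B$ and $B'$. So the normalizing factors in Proposition~\ref{prop:SY}
and in \eqref{eq:explicit} cancel. It suffices to prove the inequality for
$F(B)=\Lambda_{L,R}(P_B)$ in both cases of \eqref{eq:cases}.

Suppose first that $B$ and $B'$ each have one cell more than $B\cap B'$. These two
cells lie in different columns. Let $c$ and $c'$ be the contents of these columns
in $B\cap B'$, and let $\mathbf t$ list the values $\xi_{c_i}$ of the other $n-2$
columns. We may assume that $F(B\cap B')>0$, so that the sections at the heights in
$\mathbf t$ are nonempty.

We claim that $\mathbf t$ is gapless. Let $\xi_j$ lie strictly between $t^*$ and an
entry of $\mathbf t$. The four boards realize all choices of a content in
$\{c-1,c\}$ and a content in $\{c'-1,c'\}$ for the two special columns. In one of
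the four boards, neither special column has content $j$. Lemma~\ref{lem:gap} for
that board shows that $\xi_j$ occurs in $\mathbf t$.

The function $G(x,y)=\Phi(x,y,\mathbf t)$ has the form
$\gamma_2-(x+y)\gamma_1+xy\gamma_0$. Therefore
\begin{equation}\label{eq:det}
G(x,y)G(x',y')-G(x,y')G(x',y)=(x-x')(y-y')(\gamma_0\gamma_2-\gamma_1^2).
\end{equation}
For $x,y\in I$ the list $(x,y,\mathbf t)$ is gapless, so $G(x,y)$ is a mixed volume
by Lemma~\ref{lem:mv}. The Alexandrov--Fenchel inequality
\cite[Theorem~7.3.1]{Sn} gives
$G(\xi_{-1},\xi_0)^2\ge G(\xi_{-1},\xi_{-1})\,G(\xi_0,\xi_0)$. By \eqref{eq:det},
this means that $\gamma_0\gamma_2\le\gamma_1^2$. Now \eqref{eq:det} with
$(x,x',y,y')=(\xi_{c},\xi_{c-1},\xi_{c'},\xi_{c'-1})$ gives the desired inequality.

In general, we may assume that $F(B\cap B')$ and $F(B\cup B')$ are both positive. By
the criterion in Theorem~\ref{thm:mv}, $F$ is then positive on every Ferrers board
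between these two. Choose chains of Ferrers boards from $B\cap B'$ to $B$ and from
$B\cap B'$ to $B'$, adding one cell at a time. The unions of a member of the first
chain with a member of the second form a rectangular grid of boards. Each unit
square of this grid is of the kind just treated. Multiplying the inequalities for
all unit squares and cancelling proves the theorem.
\end{proof}

For example, take a board with three steps, the first of height zero. Let $B$ and
$B'$ arise from it by raising the second and the third step, respectively, so that
the three heights remain distinct. By Theorem~\ref{thm:series},
\eqref{eq:introineq} is then a quadratic inequality between four series
${}_{12}V_{11}$, the series which underlie the elliptic $6j$-symbols.

\section{Future perspectives}\label{sec:future}

\subsection{Shifted boards}
Schlosser and Yoo also ask for elliptic hit numbers for matchings. We have not
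treated this case. It would be interesting to know whether it leads to series
with two bases $q$ and $q^2$.

\subsection{Partition varieties}
The varieties in Corollary~\ref{cor:toric} are toric, and the rook numbers appear
as intersection numbers. In Ding's work they appear as Poincar\'e polynomials. We
do not know an invariant of Ding's partition varieties which gives the elliptic
rook numbers.

\subsection{Multivariable series}
The quantity $\gamma_0\gamma_2-\gamma_1^2$ in \eqref{eq:det} is a Hankel
determinant of order two. One may ask whether the Hodge--Riemann relations in
higher degree determine the signs of the larger Hankel determinants, and hence of
elliptic hypergeometric series in several variables.

\end{document}
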